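\documentclass[a4paper,12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\newcommand{\e}{\mathrm{e}}
\newcommand{\mO}{\mathcal{O}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\eps}{\varepsilon}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\title{Sharp Weyl laws for $\overline{\partial}$-tunneling}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}

\begin{abstract}
We count the singular values below $\e^{-\tau/h}$ of the semiclassical $\overline\partial$-operator on a line bundle over a compact Riemann surface. For an arbitrary smooth weight we prove a Weyl law with remainder $\mO(\log h^{-1})$, and this order is optimal.

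When the curvature changes sign transversally, we identify the logarithmic term and reduce the remainder to $\mO(1)$ for almost every $\tau$, with an estimate that is uniform down to $\tau\asymp h$. An example shows that ``almost every'' cannot be replaced by ``every''.
\end{abstract}
\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\textbf{The setting.} A semiclassical operator with principal symbol $p$ has quasimodes at the zeros of $p$ where $\frac1i\{p,\overline p\}>0$, and in the analytic case they are exponentially accurate \cite{DSZ}. They produce exponentially small singular values. To find the sizes of these values is a tunneling problem, which has been solved for few operators.

For $2\e^{-\varphi/h}\circ hD_{\overline z}\circ\e^{\varphi/h}$ the bracket is a multiple of $\Delta\varphi$. Sj\"ostrand and Vogel \cite{SV} treated $\varphi=\sin y$ on the torus, and $y^3/3$ on the cylinder, by separation of variables. They counted the singular values in $[\sqrt h\e^{-b/h},\sqrt h\e^{-\tau/h}]$, $b\asymp1$, with remainder $\mO(\tau^{-1/3}\log\tau^{-1})$ when $\tau\gg h\log\tau^{-1}$. See Theorem 2.5 and Section 5 there, with $\tau\asymp\delta^{3/2}$.

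The closest later work is by Hitrik, Sj\"ostrand and Vogel \cite{HSV}. On a compact Riemann surface, assuming $d\Delta\varphi\neq0$ where $\Delta\varphi=0$, they showed that the leading term is given by a double obstacle problem. Their remainder is $o(1/h)$, for fixed $\tau$. They list the regime $\tau=\tau(h)\to0$ and the case of line bundles as open problems. For ample line bundles, Berman \cite{Be} had found the asymptotics of the product of the small eigenvalues.

In this paper we remove the assumption on $\Delta\varphi$, allow line bundles and $h$-dependent $\tau$, and determine the size of the remainder.

\medskip
\textbf{The model.} Let $M$ be a compact connected Riemann surface of genus $g$ with a smooth conformal metric. If a Hermitian holomorphic line bundle has a local holomorphic frame of norm $\e^{-\phi}$, we call the function $b=\Delta\phi$ its \emph{curvature}. The integral of $b$ is $2\pi$ times the degree. Put $D=\sqrt2\,\overline\partial$, so that $|Du|=2|\partial_{\overline z}u|$ in the Euclidean case.

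Fix $B\in C^\infty(M;\mathbb R)$. Let $0<h\le1/2$, let $E$ be any Hermitian holomorphic line bundle with curvature $B/h$, and put
\[
P=hD:\ L^2(M;E)\to L^2(M;\Lambda^{0,1}\otimes E),\qquad \mathcal D(P)=H^1(M;E).
\]
We write $N(\lambda)$ for the number of eigenvalues of $(P^*P)^{1/2}$ in $[0,\lambda]$. The trivial bundle with $|1|=\e^{-\varphi/h}$ has $B=\Delta\varphi$. It gives the operators of \cite{SV} on the torus and, up to a constant factor, those of \cite{HSV}. Another example is $E=L^k$ with $h=1/k$.

\section{The main results}

For $\tau\ge0$ put
\begin{equation}\label{defm}
m(\tau)=\inf\Big\{\int_M(B-\Delta v)_+\,;\ v\in W^{2,2}(M),\ 0\le v\le\tau\Big\}.
\end{equation}
This function is convex and non-increasing, with $m(0)=\int B_+$. For large $\tau$ it equals $(\int B)_+$, as we see by taking $B-\Delta v$ constant. Let $\tau_*$ be the first $\tau$ at which this value is reached. If $B=\Delta\varphi$, then $\tau_*=\max\varphi-\min\varphi$. By Lemma \ref{obst} below, $m(\tau)/2\pi h$ is the leading term of \cite{HSV}.

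\subsection{Weyl asymptotics}
The first result needs no assumption on $B$.

\begin{thm}\label{T1}
There is a constant $C$, depending only on $M$ and $B$, such that for all $\tau\ge Ch\log h^{-1}$,
\[
\Big|N(\e^{-\tau/h})-\frac{m(\tau)}{2\pi h}\Big|\le C+C\,\frac{m(0)-m(\tau)}{\tau}\,\log\frac1h .
\]
\end{thm}

For fixed $\tau>0$ the remainder is $\mO(\log h^{-1})$. We always have $m(0)-m(\tau)=\mO(\tau^{1/3})$, so the remainder is $o(1/h)$ in the whole range of $\tau$.

Next we assume, as in \cite{HSV}, that
\begin{equation}\label{T}
\gamma:=B^{-1}(0)\neq\emptyset\quad\text{and}\quad dB\neq0\text{ on }\gamma,
\end{equation}
and we put
\[
\lambda_h(\tau)=h^{1/2}\tau^{1/6}\e^{-\tau/h}.
\]

\begin{thm}\label{T2}
Assume \eqref{T}. There is a relatively closed set $\cE\subset\,]0,\tau_*[$ of measure zero, which does not accumulate at $0$, with the following property. For every compact $\cT\subset[0,\tau_*[\,\setminus\cE$ there is a constant $C$ such that
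\[
\Big|N(\lambda_h(\tau))-\frac{m(\tau)}{2\pi h}\Big|\le C\tau^{-1/3},\qquad \tau\in\cT,\quad\tau\ge Ch .
\]
\end{thm}

For fixed $\tau\notin\cE$ the remainder is thus bounded, which is optimal since $N$ is an integer. We also obtain a second term, which shows that Theorem \ref{T1} is sharp.

\begin{cor}\label{C}
Assume \eqref{T}. For almost every $\tau\in\,]0,\tau_*[$ we have $m'(\tau)<0$ and
\[
N(\e^{-\tau/h})=\frac{m(\tau)}{2\pi h}+\frac{|m'(\tau)|}{4\pi}\log\frac1h+\mO(1),\qquad h\to0.
\]
\end{cor}

\begin{rem}\rm
Under \eqref{T} the slopes of $m$ are $\mO(\tau^{-1/3})$, see \eqref{slope}. For small $\tau\gg h\log\tau^{-1}$, Theorem \ref{T2} therefore gives
\[
N(\sqrt h\e^{-\tau/h})=\frac{m(\tau)}{2\pi h}+\mO(\tau^{-1/3}\log\tau^{-1}).
\]
This is the estimate of \cite{SV}, now for every $B$ satisfying \eqref{T}. The factor $\tau^{1/6}$ in $\lambda_h$ removes the logarithm from both the remainder and the range. For $\varphi=\sin y$ the contact sets of Section \ref{S3} are strips, so $\cE$ is empty, and $m(\tau)$ is the symplectic area of $\{S_0\ge\tau\}$ in the notation of \cite{SV}.
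\end{rem}

The exceptional set in Theorem \ref{T2} cannot be dropped.

\begin{thm}\label{T3}
On the flat torus there is a smooth $\varphi$ such that $B=\Delta\varphi$ satisfies \eqref{T}, $\tau_*>1$, and
\[
\limsup_{h\to0}\Big(N(\lambda_h(1))-\frac{m(1)}{2\pi h}\Big)=+\infty .
\]
\end{thm}

\subsection{Methods and possible generalizations}
The obstacle problem comes from \cite{HSV}. We replace the Bergman kernel asymptotics used there by the Riemann--Roch theorem. For Theorem \ref{T1} we write $E$ as a quotient of two positive bundles and interpolate at Fekete points, a standard tool on line bundles \cite{BBW,LO}. For Theorem \ref{T2} we use a Bochner identity twisted by a harmonic measure, in the spirit of Berndtsson \cite{Bn}. The proof that $\cE$ has measure zero adapts Monneau's approach to generic regularity \cite{Mo}; see also \cite{FRS}.

We do not treat non-compact surfaces, such as the cylinder of \cite{SV}, or higher dimensions. It would also be interesting to find the constant prefactors of the individual singular values, as \cite{SV} does for its two models.

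\subsection{Notation}
Constants $c,C>0$ may change from line to line. They do not depend on $h$, $\tau$ or $E$. We write $X\lesssim Y$ for $X\le h^{-C}Y$. Integrals are taken with respect to area, or arc length on curves, and $|S|$ is the area of $S$. The flat Laplacian in a holomorphic coordinate is $\Delta_0$, and $K_M$ is the canonical bundle. For a line bundle $L$ we use
\begin{equation}\label{RR}
\deg L+1-g\le\dim H^0(L)\le(\deg L+1)_+ .
\end{equation}

\section{The obstacle problem and scaling}\label{S3}

\subsection{General facts}
For $\tau>0$ we look for $w=w_\tau\in\bigcap_{p<\infty}W^{2,p}(M)$ with $0\le w\le\tau$ and
\begin{equation}\label{OP}
B-\Delta w=\mu_+-\mu_-,\qquad \mu_\pm=\pm B1_{M_\pm}\ge0\ \text{ a.e.},
\end{equation}
where $M_+=\{w=0\}$ and $M_-=\{w=\tau\}$. The weight $\psi$ of \cite{HSV} is $\varphi-w$. The problem has the symmetry $(B,w)\mapsto(-B,\tau-w)$. Since $\Delta w\ge B$ on $\{w>0\}$, comparison with a paraboloid gives the usual non-degeneracy property:
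\begin{equation}\label{ND}
\parbox{0.85\textwidth}{If $w(z)>0$ and $B\ge\beta>0$ on a disc of small radius $r$ about $z$, then $w\ge c\beta r^2$ at some point of the disc lying in the same component of $\{w>0\}$ as $z$.}
\end{equation}

\begin{lem}\label{obst}
A solution exists. Every solution satisfies $|\nabla w|\le C$ and $m(\tau)=\int\mu_+$. We have $m(0)-m(\tau)\le C\tau^{1/3}$, and
\begin{equation}\label{mono}
0\le w_{\tau'}-w_\tau\le\tau'-\tau\qquad\text{for }0<\tau\le\tau'<\tau_* .
\end{equation}
\end{lem}

\begin{proof}
For $0<\delta<\tau$, the constants $0$ and $\tau$ are a subsolution and a supersolution of
\[
\Delta w=B-B_+\,(1-w/\delta)_++B_-\,(1-(\tau-w)/\delta)_+ .
\]
So there is a solution between them, and its Laplacian is bounded. A limit as $\delta\to0$ solves \eqref{OP}, because $\Delta w=0$ a.e.\ on level sets. The bound $|\Delta w|\le|B|$ gives $|\nabla w|\le C$.

Taking $v=w$ in \eqref{defm} gives $m(\tau)\le\int\mu_+$. For the converse we may assume $0<v<\tau$, by approximation. For small $\delta$ the function $\chi=\min(1,(v-w)_+/\delta)$ equals $1$ on $M_+$ and $0$ on $M_-$, and $\int\chi\Delta(v-w)\le0$. Hence
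\[
\int(B-\Delta v)_+\ge\int\chi(B-\Delta v)\ge\int\chi(B-\Delta w)=\int\mu_+ .
\]

By \eqref{ND} with $r=cB(z)$, and by symmetry,
\begin{equation}\label{loc}
B\le C\tau^{1/3}\ \text{ off }M_+,\qquad B\ge-C\tau^{1/3}\ \text{ off }M_- .
\end{equation}
This bounds $m(0)-m(\tau)=\int_{M\setminus M_+}B_+$.

For $\tau<\tau_*$ neither $\mu_+$ nor $\mu_-$ vanishes identically. On $\{w_\tau>w_{\tau'}\}$ we have $\Delta w_\tau\ge B\ge\Delta w_{\tau'}$. So $(w_\tau-w_{\tau'})_+$ is subharmonic on $M$, hence constant, and it vanishes on $M_+(\tau)$. The other half of \eqref{mono} follows by symmetry.
\end{proof}

For the rest of this section we assume \eqref{T} and $0<\tau<\tau_*$. By \eqref{loc}, $m(0)-m(\tau)\le C\tau^{2/3}$. In particular $\tau_*>0$, and by convexity
\begin{equation}\label{slope}
0\le m(\tau)-m(\tau')\le C\tau^{-1/3}(\tau'-\tau),\qquad\tau'\ge\tau .
\end{equation}

As observed in \cite{HSV}, $\pm B>0$ on $M_\pm$. Indeed, if $z\in M_+$ and $B(z)\le0$, then $z$ lies on the boundary of a small disc on which $\Delta w\le B<0$. Hopf's lemma then gives $\nabla w(z)\ne0$, which is impossible at a minimum.

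Near $M_+$ we therefore have a classical obstacle problem $\Delta_0w=f1_{\{w>0\}}$, $w\ge0$, with $f$ smooth and positive. The same holds for $\tau-w$ near $M_-$. We use two results of Caffarelli's theory \cite{Ca1,Ca2}; for variable $f$ see also \cite{Bl,Mo,FGS}.
\begin{itemize}
\item[(O1)] If $z\in\partial\{w>0\}$, then $r^{-2}w(z+r\zeta)$ converges in $C^1_{\rm loc}$ as $r\to0$. The limit is either $\frac12f(z)(\nu\cdot\zeta)_+^2$ with $|\nu|=1$, or a quadratic form $Q\ge0$ with $\Delta_0Q=f(z)$. The point $z$ is called \emph{regular} or \emph{singular} accordingly.
\item[(O2)] There are $\eta,\alpha>0$ with the following property. Suppose $\|f-1\|_{C^1}\le\eta$ and $|w-\frac12y_+^2|\le\eta$ in the unit disc. Then, in the disc of radius $1/2$, $\{w>0\}=\{y>k(x)\}$ with $\|k\|_{C^{1,\alpha}}\le1/\eta$, and the points of this graph are regular.
\end{itemize}

Let $\Omega$ be the union of the components of $\{0<w<\tau\}$ whose closures meet both $M_+$ and $M_-$. Let $X_\pm$ be the union of $M_\pm$ and the components whose boundaries lie in $M_\pm$. Since $w$ is Lipschitz, only finitely many components meet $\{w=\tau/2\}$. It follows that $X_\pm$ are compact, that $M=X_+\sqcup\Omega\sqcup X_-$, and that $w<\tau$ on $X_+$ and $w>0$ on $X_-$.

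Put $\Gamma_\pm=\partial\Omega\cap M_\pm$. We define $\cE$ as the set of $\tau$ for which $\Gamma_+\cup\Gamma_-$ contains a singular point. For $\tau\notin\cE$, let $t\in C(M)$ be harmonic in $\Omega$, equal to $0$ on $X_+$ and equal to $1$ on $X_-$. Put
\[
\eps=\tau^{1/3},\qquad\kappa=(h/\tau)^{1/2},\qquad\ell=\kappa\eps=(h/\eps)^{1/2}.
\]
We will see that $\eps$ is the width of $\Omega$. The number $\ell$ is the magnetic length at $\partial\Omega$.

\begin{prop}\label{geom}
The set $\cE$ is closed in $]0,\tau_*[$ and does not accumulate at $0$. Let $\cT\subset[0,\tau_*[\,\setminus\cE$ be compact. The following hold uniformly for $0<\tau\in\cT$ and $\kappa\le1$.
\begin{itemize}
\item[(i)] The sets $X_\pm$ have boundedly many components. Each has $C^{1,\alpha}$ boundary and contains a disc of radius $c$. Moreover $|\Omega|\le C\eps$.
\item[(ii)] $|\nabla t|\le C/\eps$, and $|\nabla t|\ge c/\eps$ on $\{0<t\le4t_0\}$ for a fixed $t_0\in\,]0,1/8[$.
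\item[(iii)] $w\ge c\tau t^2$ and $\tau-w\ge c\tau(1-t)^2$ on $M$. In $\Omega$ the reverse inequalities hold with $C$ in place of $c$.
\item[(iv)] For every real $a\in H^1(M)$,
\[
\frac1\ell\int_{\Gamma_\pm}a^2+\frac1{\eps^2}\int_{X_\pm\cup\Omega}a^2\le C\int_M\big(|\nabla a|^2+h^{-1}\mu_\pm a^2\big).
\]
\end{itemize}
\end{prop}

It is enough to prove these estimates for $\tau$ near a given $\tau_0\notin\cE$, and for $\tau$ near $0$.

\subsection{The non-degenerate case}
Let $\tau_0\notin\cE$. By \eqref{mono}, $w_\tau\to w_{\tau_0}$ uniformly as $\tau\to\tau_0$. By (O1), (O2) and \eqref{ND}, near $\Gamma_\pm(\tau_0)$ the boundary of $M_\pm(\tau)$ consists of curves of regular points, which are bounded in $C^{1,\alpha}$ and converge to $\Gamma_\pm(\tau_0)$. These curves enclose a region on which $0<w<\tau$. On each component of its complement, $w$ stays away from $\tau$ or away from $0$. The region is therefore $\Omega(\tau)$. This shows that $\tau\notin\cE$ and gives (i).

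Part (ii), together with $t\asymp\dist(\cdot,X_+)/\eps$ and $1-t\asymp\dist(\cdot,X_-)/\eps$ in $\Omega$, follows from the $C^{1,\alpha}$ boundary estimates, Harnack's inequality and Hopf's lemma.

The first derivatives of $w$ vanish on $\Gamma_\pm$ and solve Poisson equations with smooth right hand sides. So $w$ is uniformly $C^{2,\alpha}$ up to $\Gamma_\pm$, where its second normal derivative equals $B$. Since $\pm B\asymp\eps$ on $\Gamma_\pm$, this gives (iii) near $\Gamma_\pm$. Elsewhere (iii) follows from the uniform convergence.

Finally, $\mu_\pm/h\ge c\ell^{-2}\ge c\eps^{-2}$ on $M_\pm$. The boundary term in (iv) is controlled by the trace inequality in a collar of width $c\ell$ inside $M_\pm$. The other term is controlled by Poincar\'e's inequality.

\subsection{The degenerate case -- dilation}
Let $\tau\to0$. Center a holomorphic coordinate at a point of $\gamma$, so that the metric is Euclidean there and $B=\beta y+\mO(|z|^2)$ with $\beta>0$. The functions $\tau^{-1}w(\eps z)$ take values in $[0,1]$ and have locally bounded Laplacians. Any $C^1_{\rm loc}$ limit $W$ satisfies $\Delta_0W\ge\beta y$ on $\{W>0\}$ and $\Delta_0W\le\beta y$ on $\{W<1\}$.

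One such function is the profile $W_0(y)$ that equals $1$ for $y\le-y_0$, equals $0$ for $y\ge y_0$, and satisfies
\[
W_0'=\tfrac\beta2(y^2-y_0^2)\quad\text{for }|y|\le y_0:=(3/(2\beta))^{1/3}.
\]
As in the proof of \eqref{mono}, $(W-W_0)_+$ and $(W_0-W)_+$ are subharmonic on $\C$. They are bounded, hence constant. Since $W_0$ takes both values $0$ and $1$, we get $W=W_0$. By compactness the convergence to $W_0$ is uniform in the point of $\gamma$.

Apply (O2) at a small multiple of the scale $\eps$, and use \eqref{ND} and \eqref{loc}. We find that for small $\tau$ the set $\{0<w<\tau\}$ consists of one band of width $\asymp\eps$ around each component of $\gamma$. Its boundary points are regular, and its boundary is uniformly $C^{1,\alpha}$ after dilation by $1/\eps$. In particular $\tau\notin\cE$, $X_\pm=M_\pm$, and $\pm B\ge c\eps$ on $M_\pm$.

The arguments of the previous subsection now apply at the scale $\eps$. For (iv) we use Poincar\'e's inequality on discs of radius $C\eps$ which cover $\Omega$ with bounded overlap. Each of them contains a disc of radius $\eps$ in $M_\pm$. This proves Proposition \ref{geom}.\qed

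\subsection{The exceptional set}

\begin{prop}\label{null}
The set $\cE$ has measure zero.
\end{prop}

\begin{proof}
By symmetry we need only consider singular points $z_0\in\Gamma_+(\tau)$. Such a point lies on the boundary of a component $U$ of $\{w_\tau>0\}$ which meets $M_-(\tau)$.

1. Except for finitely many $\tau$, every component of $\{w_\tau>0\}$ that meets $M_-(\tau)$ has positive $\mu_-(\tau)$-mass. To see this, note that each of the finitely many components of $\{B\le0\}$ lies in $\{w_\tau>0\}$. If the claim failed, there would be $\tau_1<\tau_2$ and massless components $U_1,U_2$ as above containing the same components of $\{B\le0\}$. Then $\mu_-(\tau_1)=\mu_-(\tau_2)=0$ in $U_2$, so $\Delta w_{\tau_1}\le B=\Delta w_{\tau_2}$ there. Since $w_{\tau_2}=0$ on $\partial U_2$, we get $w_{\tau_2}\le w_{\tau_1}\le\tau_1$ in $U_2$. This is impossible, as $U_2$ meets $M_-(\tau_2)$. We discard these finitely many $\tau$.

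By \eqref{mono}, $M_-(\tau')$ decreases as $\tau'$ increases, and $\int\mu_-(\tau')=m(\tau')-\int B$ is continuous. Hence $|U\cap M_-(\tau'')|>0$ for some $\tau''>\tau$. For $\tau<\tau'\le\tau''$ the function
\[
v=(w_{\tau'}-w_\tau)/(\tau'-\tau)\ge0
\]
is superharmonic in $U$ and equals $1$ on $M_-(\tau'')$. So it has a positive lower bound on each compact subset of $U$, independent of $\tau'$.

2. We claim that $|\nabla w_\tau|\le C_1v$ in $U$ near $z_0$. Use a coordinate with $z_0=0$ and a disc $|z|\le r_1$ on which $f>0$. Choose $A$ with $Af\ge1+|\nabla f|$. For $z_1\in U$ with $|z_1|<r_1/2$ and a unit vector $\nu$, the function
\[
\Psi=C_1v-\partial_\nu w_\tau-Aw_\tau+\tfrac14|z-z_1|^2
\]
is superharmonic in $U\cap\{|z|<r_1\}$ and is nonnegative on $\partial U$. The points of $U\cap\{|z|=r_1\}$ where $|\nabla w_\tau|+Aw_\tau\ge r_1^2/16$ form a compact subset of $U$. So, if $C_1$ is large, $\Psi\ge0$ on the whole boundary. Then $\Psi(z_1)\ge0$, which proves the claim.

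3. For every $\eta>0$ there is $r(z_0,\tau,\eta)>0$ such that
\begin{equation}\label{clean}
w_{\tau+\eta r}>0\ \text{ on }\{|z|\le r\},\qquad0<r\le r(z_0,\tau,\eta).
\end{equation}
Indeed, by \eqref{ND} there is a point of $U\cap\{|z|<r\}$ where $w_\tau\ge cr^2$. By (O1), $w_\tau>0$ and $|\nabla w_\tau|\ge cr$ on a disc of radius $cr$ around this point. By Step 2, $w_{\tau+\eta r}-Q\ge c\eta r^2-o(r^2)$ on that disc. On $\{|z|<4r\}$ the same function is $\ge-o(r^2)$ and has Laplacian $\le Cr$. The weak Harnack inequality gives $w_{\tau+\eta r}-Q\ge c\eta r^2-o(r^2)$ on $\{|z|\le r\}$, and \eqref{clean} follows.

4. Since $Q\ne0$, (O1) shows that for some integer $j$ all zeros $z'$ of $w_\tau$ within distance $1/j$ of $z_0$ satisfy $|z'-z_0|\le j|x'-x_0|$, possibly after exchanging $x$ and $y$. Divide the singular pairs $(z_0,\tau)$ into countably many classes $S$, such that in each class the chart, $j$ and the coordinate $x$ are the same and the points $z_0$ lie in a set of diameter $<1/j$.

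Let $(z,\tau),(z',\tau')\in S$ with $\tau\le\tau'$. Then $w_\tau(z')=w_{\tau'}(z')=0$. Hence $|z'-z|\le j|x'-x|$, and \eqref{clean} gives
\[
\tau'-\tau\le\eta j|x'-x|\qquad\text{if }|z'-z|\le r(z,\tau,\eta).
\]
Cutting the $x$-interval into short pieces, we see that the values of $\tau$ coming from pairs in $S$ with $r(z,\tau,\eta)\ge1/n$ have outer measure at most $\eta$. Let $n\to\infty$ and then $\eta\to0$.
\end{proof}

\section{A priori estimates}

Let $F$ be the holomorphic bundle $E$ with the metric $|\cdot|_F=\e^{w/h}|\cdot|_E$. Its curvature is $(\mu_+-\mu_-)/h$. All metrics below are of class $W^{2,p}$ for every $p<\infty$ and have bounded curvature. Any bounded function with integral in $2\pi\Z$ is the curvature of such a metric on some line bundle.

We recall that conjugation identifies $D^*$ on $L$-valued forms with $D$ on $K_M\otimes L^{-1}$, and that $Du=f$ is solvable exactly when $f$ annihilates $H^0(K_M\otimes L^{-1})$. If $L$ has curvature $b$ and Chern connection $\nabla$, then $\nabla^*\nabla=D^*D+b$. Integration by parts gives, for real Lipschitz $\rho$ and $u\in H^1$,
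\begin{equation}\label{BK}
\int\rho\big(|\nabla u|^2-b|u|^2-|Du|^2\big)+\frac12\int\nabla\rho\cdot\nabla|u|^2=\operatorname{Re}\int\langle Du,(D\rho)u\rangle .
\end{equation}

\subsection{Estimates with polynomial loss}
Here $B$ is arbitrary and $L$ is a line bundle with $|b|\le C/h$. Let $b_0$ be $1$ plus the maximal modulus of the curvature of $K_M$.

On a coordinate disc of radius $\asymp\sqrt h$, the equation $\Delta\phi=b$ has a solution with $|\phi|\le C$. So $L$ has a holomorphic frame $e$ there with $|e|\asymp1$. The Cauchy--Pompeiu formula in these frames and Young's inequality give
\begin{equation}\label{sob}
\|u\|_4\lesssim\|u\|_2+\|Du\|_2,\qquad\|u\|_\infty\lesssim\|u\|_2+\|Du\|_4 .
\end{equation}
If $b\le-1$, then \eqref{BK} with $\rho=1$ gives $\|u\|_2\le\|Du\|_2$. Together with \eqref{sob} and duality, this yields
\begin{equation}\label{hor}
\begin{aligned}
b\le-1&\ \Longrightarrow\ \|u\|_\infty\lesssim\|Du\|_\infty\ \text{ for all }u,\\
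b\ge b_0&\ \Longrightarrow\ \text{every bounded }f\text{ equals }Du\text{ with }\|u\|_\infty\lesssim\|f\|_\infty .
\end{aligned}
\end{equation}

\begin{lem}\label{fek}
Let $S\subset M$ be compact with $|S|\ge h$, and suppose that $b\le C$ off $S$. Then there are points $z_j\in S$ and a basis $(s_j)$ of $H^0(L)$ such that $|s_j(z_i)|=\delta_{ij}$ and $\|s_j\|_\infty\lesssim1$.
\end{lem}

\begin{proof}
Solve $\Delta V=1-|M|\,|S|^{-1}1_S$. The Green function has a logarithmic singularity, so $V$ has oscillation $\mO(\log h^{-1})$. For $s\in H^0(L)$ the function $\log|s|+CV$ is subharmonic off $S$. Hence $\|s\|_\infty\lesssim\sup_S|s|$.

Now choose $z_j\in S$ maximizing the norm of the determinant of the values of a basis at these points. By Cramer's rule, the corresponding Lagrange sections have norm at most $1$ on $S$.
\end{proof}

\begin{lem}\label{peak}
Let $H$ have curvature $\mu_-/h+c_1$, where $b_0+2\pi/|M|\le c_1\le C$, and let $z\in M$.
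\begin{itemize}
\item[(a)] There is $\sigma\in H^0(H)$ with $|\sigma(z)|=1$ and $\|\sigma\|_\infty\lesssim1$.
\item[(b)] If $|M_-|\ge h$, there is a smooth section $v$ of $H^{-1}$ with $|v(z)|=1$ and $\|Dv\|_\infty\lesssim1$, such that $Dv$ is supported within distance $h$ of $M_-$.
\end{itemize}
\end{lem}

\begin{proof}
Give $\mO(z)$ a metric of curvature $2\pi/|M|$ whose canonical section satisfies $|\theta_z|\asymp\dist(\cdot,z)$. Let $e$ be a local frame as above, of $H$ in case (a) and of $H^{-1}$ in case (b), with $|e(z)|=1$. Let $\chi$ be a cutoff around $z$ at the scale $\sqrt h$, and put $f_0=D(\chi e)/\theta_z$. Then $\|f_0\|_\infty\lesssim1$.

For (a), solve $D\sigma'=f_0$ in $H\otimes\mO(-z)$ by \eqref{hor}, and put $\sigma=\chi e-\theta_z\sigma'$.

For (b), apply Lemma \ref{fek} to $K_M\otimes H\otimes\mO(z)$ with $S=M_-$. This gives $\mO(1/h)$ points $\zeta_i\in M_-$ and sections $\alpha_i$. By the mean value property in a local frame, there are forms $f_i$, supported within distance $h$ of $\zeta_i$, with $\|f_i\|_\infty\lesssim1$ and $\int\alpha_j\wedge f_i=\delta_{ij}$. The form
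\[
f_0-\sum_{i\geq1}\Big(\int\alpha_i\wedge f_0\Big)f_i
\]
annihilates every $\alpha_j$. It therefore equals $Dv'$ for a section $v'$ of $H^{-1}\otimes\mO(-z)$. Put $v=\chi e-\theta_zv'$.
\end{proof}

\subsection{Estimates across the band}
We now work under the assumptions of Proposition \ref{geom}. For a section $u$ and a regular value $r\in\,]0,1[$ of $t$, put
\[
I_u(r)=\int_{\{t=r\}}|u|^2|\nabla t| .
\]
We define $I_u(0)$ in the same way, by integrating over $\Gamma_+$. We also introduce the weights
\[
\varpi_+=\min(1,\kappa+t^2/\kappa),\qquad\varpi_-=\min(1,\kappa+(1-t)^2/\kappa).
\]

\begin{lem}\label{band}
{\rm(a)} If $b\le0$ on $\{t>0\}$ and $u$ is holomorphic, then $I_u$ is non-increasing.

{\rm(b)} If $b\le-\mu_\pm/h$ on $M$, then for $u\in H^1$,
\[
\operatorname*{ess\,sup}_{0<r<1}I_u(r)\le C\int\varpi_\pm|Du|^2,\qquad
\int_{X_\pm\cup\Omega}|u|^2\le\frac{C\eps^2}\kappa\int\varpi_\pm|Du|^2 .
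\]
\end{lem}

\begin{proof}
We treat the upper sign, the other being symmetric, and we may assume that $u$ is smooth. For $0\le r<r'<1$ take $\rho=\min((t-r)_+,r'-r)$ in \eqref{BK}. Since $t$ is harmonic in $\Omega$, we have $\int\nabla\rho\cdot\nabla|u|^2=I_u(r')-I_u(r)$. Therefore
\begin{equation}\label{star}
I_u(r')\le I_u(r)+2\int t|Du|^2+2\int_\Omega|\nabla t|\,|u|\,|Du| .
\end{equation}
This proves (a).

In case (b), \eqref{BK} with $\rho=1$ and the diamagnetic inequality give
\[
\int\big(|\nabla|u||^2+h^{-1}\mu_+|u|^2\big)\le\|Du\|_2^2\le\kappa^{-1}Z,\qquad Z:=\int\varpi_+|Du|^2 .
\]
By Proposition \ref{geom}(iv), this proves the second estimate. It also gives
\[
I_u(0)\le C\eps^{-1}\ell\,\kappa^{-1}Z=CZ.
\]
Now use \eqref{star} with $r=0$. We have $t\le\varpi_+$. By the Cauchy--Schwarz inequality and the coarea formula, the last integral in \eqref{star} is at most
\[
Z^{1/2}\Big(\sup I_u\int_0^1\Big(1+\frac\kappa{\kappa^2+r^2}\Big)dr\Big)^{1/2}\le C(Z\sup I_u)^{1/2}.
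\]
The first estimate follows.
\end{proof}

To apply this lemma we modify $F$ on one side of the band. For each component $Y$ of $X_\pm$, fix a smooth function $\rho_Y\ge0$ of integral $1$ with support in the interior of $Y$. By Proposition \ref{geom}(i) we may take these functions uniformly bounded.

\begin{lem}\label{glue}
Let $X$ be $X_+$ or $X_-$. There are numbers $c_Y\in[0,2\pi[$, $Y\subset X$, with the following property. For any integers $n_Y$ there is a Hermitian holomorphic line bundle on $M$ that coincides with $F$ off $X$ and has curvature $\sum_Y(c_Y+2\pi n_Y)\rho_Y$ on $X$.
\end{lem}

\begin{proof}
The bundle $F$ is flat on an outer collar of each boundary curve of $Y$. A flat bundle on an annulus is determined by its holonomy, so it extends as a flat bundle across the curve. In a unitary trivialization near $\partial Y$, the connection is given by a closed real one-form $A$. Since $Y$ is connected, $A$ extends to $Y$ with any $dA$ that is compactly supported in the interior and satisfies Stokes' formula. A change of trivialization adds an arbitrary element of $2\pi\Z$ to $\int_{\partial Y}A$. Finally, a unitary connection on a Riemann surface defines a holomorphic structure.
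\end{proof}

\section{Counting singular values}

\subsection{Arbitrary curvature}

\begin{proof}[Proof of Theorem \ref{T1}]
Choose $H$ as in Lemma \ref{peak} and put $H_+=F\otimes H$. This bundle has curvature $\mu_+/h+c_1$. By \eqref{RR},
\[
d:=\dim H^0(H_+)=\frac{m(\tau)}{2\pi h}+\mO(1).
\]

1. \emph{Upper bound.} Let $z_j,s_j$ be given by Lemma \ref{fek} for $H_+$ and $S=M$. Suppose that a smooth section $a$ of $H_+$ vanishes at all $z_j$. By \eqref{hor}, $a=a_0+s$ with $s$ holomorphic and $\|a_0\|_\infty\lesssim\|Da\|_\infty$. Expanding $s$ in the basis $(s_j)$, we get $\|s\|_\infty\lesssim\max_j|a_0(z_j)|$. Hence $\|a\|_\infty\lesssim\|Da\|_\infty$.

Let $u$ be a smooth section of $F$ vanishing at all $z_j$. Take $a=\sigma u$, where $\sigma$ is given by Lemma \ref{peak}(a) at a maximum point of $|u|_F$. This yields $\|u\|_{\infty,F}\lesssim\|Du\|_{\infty,F}$. Since $0\le w\le\tau$,
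\begin{equation}\label{up}
\|u\|_{\infty,E}\lesssim\e^{\tau/h}\|Du\|_{\infty,E}.
\end{equation}

If $N(\lambda)>d$ and $\lambda\le1$, we can choose such a $u\neq0$ in the spectral subspace of $P^*P$ for $[0,\lambda^2]$. Then $f=Du$ lies in the spectral subspace of $PP^*$ for $[0,1]$. Applying \eqref{sob} to $D^*$ and to $D$, we obtain
\[
\|f\|_\infty\lesssim\|f\|_2+\|D^*f\|_4\lesssim\|f\|_2+\|D^*f\|_2+\|DD^*f\|_2\lesssim\|f\|_2\lesssim\lambda\|u\|_2 .
\]
Now \eqref{up} gives $1\lesssim\lambda\e^{\tau/h}$. Consequently
\begin{equation}\label{U1}
N(h^C\e^{-\tau/h})\le\frac{m(\tau)}{2\pi h}+C,\qquad\tau>0 .
\end{equation}

2. \emph{Lower bound.} We claim that
\begin{equation}\label{L1}
N(h^{-C}\e^{-\tau/h})\ge\frac{m(\tau)}{2\pi h}-C,\qquad\tau\ge Ch\log h^{-1}.
\end{equation}
This is trivial if $|M_+|<h$. If $|M_-|<h$, then $m(\tau)/2\pi h\le\deg E+C$, and \eqref{L1} follows from \eqref{RR}.

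Otherwise let $z_j\in M_+$ and $s_j$ be given by Lemma \ref{fek} for $H_+$ and $S=M_+$. Let $v_j$ be given by Lemma \ref{peak}(b) at $z_j$. For $a\in\C^d$ put $u=\sum_ja_js_jv_j$, which is a section of $F$. Since $w(z_j)=0$, we have $|u(z_j)|_E=|a_j|$. On the support of $Du$ we have $w\ge\tau-Ch$, so
\[
\|Du\|_{\infty,E}\lesssim\e^{-\tau/h}\max_j|a_j| .
\]
By \eqref{sob} for $E$, $\max|a_j|\lesssim\|u\|_{2,E}+\e^{-\tau/h}\max|a_j|$. The last term can be absorbed when $\tau\ge Ch\log h^{-1}$. Thus $\|Pu\|\lesssim\e^{-\tau/h}\|u\|$ on a space of dimension $d$, and the min-max principle gives \eqref{L1}.

3. With $\delta=Ch\log h^{-1}$, \eqref{U1} and \eqref{L1} give
\[
\frac{m(\tau+\delta)}{2\pi h}-C\le N(\e^{-\tau/h})\le\frac{m(\tau-\delta)}{2\pi h}+C .
\]
By convexity, $|m(\tau\pm\delta)-m(\tau)|\le\delta\,(m(0)-m(\tau))/\tau$.
\end{proof}

\subsection{The transversal case}
From now on pointwise norms refer to $F$ and its modifications. We have $\|u\|_E^2=\cA(u)$ and $\|Pu\|_E^2=h^2\e^{-2\tau/h}\cB(u)$, where
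\[
\cA(u)=\int|u|^2\e^{-2w/h},\qquad\cB(u)=\int|Du|^2\e^{2(\tau-w)/h}.
\]
Note that $\lambda_h(\tau)=(h/\ell)\e^{-\tau/h}$.

\begin{prop}\label{main}
Under the assumptions of Proposition \ref{geom}, let $\kappa\le1/2$. Then
\begin{itemize}
\item[(a)] $\ell^2\cB\le C\cA$ on a subspace of $H^1$ of dimension at least $m(\tau)/2\pi h-C$;
\item[(b)] $\cA\le C\ell^2\cB$ on a subspace of $H^1$ of codimension at most $m(\tau)/2\pi h+C/\eps$.
\end{itemize}
\end{prop}

\begin{proof}
(a) Let $L$ be given by Lemma \ref{glue} with $X=X_-$ and all $n_Y=-1$. Its degree is $m(\tau)/2\pi h+\mO(1)$, and its curvature is $\le0$ on $\{t>0\}$. For $s\in H^0(L)$, the section $u=\min(1,(1-t)/\kappa)\,s$ vanishes on $X_-$, so it is a section of $F$. The map $s\mapsto u$ is injective.

By Proposition \ref{geom}(iii), $(\tau-w)/h\le C$ on $\{1-\kappa<t<1\}$ and $w/h\le C$ on $\{0<t<\kappa\}$. Lemma \ref{band}(a) and the bound $|\nabla t|\le C/\eps$ now give
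\[
\cB(u)\le\frac C{\kappa^2}\int_{1-\kappa}^1I_s(r)\,dr\le\frac C{\kappa^2}\int_0^\kappa I_s(r)\,dr\le\frac C{\kappa^2\eps^2}\cA(u).
\]
The dimension is given by \eqref{RR}.

(b) Proposition \ref{geom}(iii) implies
\begin{equation}\label{wts}
\begin{gathered}
\e^{-2w/h}\le C\kappa/\varpi_+,\qquad\varpi_-\le C\kappa\,\e^{2(\tau-w)/h},\\
\e^{-2w/h}\le C\kappa^2\ \text{ on }\{t\ge t_0\},\qquad\e^{-2(\tau-w)/h}\le C\kappa^2\ \text{ on }\{t\le4t_0\}.
\end{gathered}
\end{equation}
Let $\chi$ be a smooth function of $t$, equal to $1$ for $t\le2t_0$ and to $0$ for $t\ge3t_0$. For $u\in H^1$ put $u_+=\chi u$, $u_-=(1-\chi)u$, and
\[
R=\frac1{\eps^2}\int_{2t_0\le t\le3t_0}|u|^2,\qquad R'=\frac1{\eps^2}\int_{t_0\le t\le4t_0}|u|^2,\qquad\Lambda=\kappa\cB(u)+R .
\]

1. \emph{The negative side.} Regard $u_-$ as a section of the bundle given by Lemma \ref{glue} with $X=X_+$ and all $n_Y=-1$. Its curvature is $\le-\mu_-/h$. By \eqref{wts}, $\int\varpi_-|Du_-|^2\le C\Lambda$. Lemma \ref{band}(b), Proposition \ref{geom}(ii) and \eqref{wts} then give
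\begin{equation}\label{neg}
\frac1{\eps^2}\int_{t\le4t_0}|u_-|^2\le C\Lambda,\qquad\cA(u_-)\le C\kappa^2\int|u_-|^2\le C\eps^2\kappa\Lambda .
\end{equation}

2. \emph{The positive side.} Let $L_+$ be given by Lemma \ref{glue} with $X=X_-$, with $n_{Y_0}=2g$ for one component $Y_0$, and $n_Y=0$ for the others. Give $K_M$ a metric of curvature $2\pi(2g-2)\rho_{Y_0}$ which is uniformly equivalent to the original one. Then $K_M\otimes L_+^{-1}$ has curvature $\le-\mu_+/h$.

Regard $u_+$ as a section of $L_+$, and require that $u_+/\varpi_+$ be orthogonal to $H^0(L_+)$. By \eqref{RR} this amounts to at most $m(\tau)/2\pi h+C$ linear conditions on $u$. Under these conditions $u_+/\varpi_+=D^*f$ for some $f\in H^1$. The conjugate of $f$ is a section $\alpha$ of $K_M\otimes L_+^{-1}$ with $|\alpha|\asymp|f|$ and $|D\alpha|\asymp|u_+|/\varpi_+$.

Put $Z=\int|u_+|^2/\varpi_+$. Then $\int\varpi_+|D\alpha|^2\le CZ$, so Lemma \ref{band}(b) and Proposition \ref{geom}(ii) give
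\[
\int_{0<t\le3t_0}|f|^2\le C\eps^2Z,\qquad\int_{X_+}|f|^2\le C\eps^2\kappa^{-1}Z .
\]
Since $Z=\int\langle Du_+,f\rangle$, the Cauchy--Schwarz inequality and \eqref{wts} yield
\[
Z\le C\eps^2\Big(\int_\Omega|Du_+|^2+\frac1\kappa\int_{X_+}|Du|^2\Big)\le C\eps^2\Lambda .
\]
We have $\int|u_+|^2\le Z$ and $\cA(u_+)\le C\kappa Z$. Combining this with \eqref{neg}, we get
\begin{equation}\label{both}
R'\le C\Lambda,\qquad\cA(u)\le C\eps^2\kappa\Lambda .
\end{equation}

3. \emph{Removing $R$.} Let $\delta>0$ be small and fixed. Cover $\{2t_0\le t\le3t_0\}$ by $\mO_\delta(1/\eps)$ discs of radius $\delta\eps$, with bounded overlap, contained in $\{3t_0/2<t<7t_0/2\}$. The bundle $F$ is flat in $\Omega$, so it has a parallel unit frame on each disc. Require that $u$ have mean zero on each disc, in this frame.

Apply Poincar\'e's inequality on the discs, and then \eqref{BK} with $\rho=1$ to a cutoff of $u$. Using \eqref{wts} and \eqref{both}, we find
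\[
R\le C\delta^2\int_{3t_0/2<t<7t_0/2}|\nabla u|^2\le C\delta^2\Big(\int_{t_0\le t\le4t_0}|Du|^2+R'\Big)\le C\delta^2(\kappa\cB(u)+R),
\]
with $C$ independent of $\delta$. For $\delta$ small this gives $R\le\kappa\cB(u)$. Then \eqref{both} gives $\cA(u)\le C\eps^2\kappa^2\cB(u)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2} and Corollary \ref{C}]
The properties of $\cE$ were established in Propositions \ref{geom} and \ref{null}. Proposition \ref{main} and the min-max principle give
\[
N(c\lambda_h(\tau))\le\frac{m(\tau)}{2\pi h}+C\tau^{-1/3},\qquad N(C\lambda_h(\tau))\ge\frac{m(\tau)}{2\pi h}-C
\]
for $\tau\ge4h$ in a neighborhood of $\cT$. If $\tau\ge2Ah$, the ratio $\lambda_h(\tau\pm Ah)/\lambda_h(\tau)$ is within a factor $2$ of $\e^{\mp A}$. Apply the first estimate at $\tau-Ah$ and the second at $\tau+Ah$, with $A$ large and fixed. The theorem then follows from \eqref{slope}.

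For the corollary, let $\tau\notin\cE$ be a point at which the convex function $m$ has a second order expansion. Almost every $\tau$ is of this kind, and $m'(\tau)<0$ because $\tau<\tau_*$. We have $\e^{-\tau/h}=\lambda_h(\tau')$ with $\tau'=\tau-\frac h2\log h^{-1}+\mO(h)$. Apply the theorem at $\tau'$ and expand $m(\tau')$.
\end{proof}

\subsection{An exceptional value}
We prove Theorem \ref{T3}. The idea is to add many tiny components to $M_+$. Each carries only $3/4$ of a flux quantum, but supports a whole state.

Let $M=\C/2\pi(\Z+i\Z)$ and $\tau=1$. We call a smooth $B$ with mean zero \emph{admissible} if it satisfies \eqref{T} and the solution of \eqref{OP} has the following properties:
\begin{itemize}
\item $M_-$ is a horizontal strip;
\item $M_+$ is the union of a subset of the circle $\{y=0\}$ and a set $X$, which is a disjoint union of a horizontal strip and finitely many elliptic discs;
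\item $w=y^2/2$ near some arc of the circle $\{y=0\}$.
\end{itemize}

Such $B$ exist. Take two disjoint closed intervals $I_\pm$ of equal length which do not contain $0$. Let $w(y)$ be a $C^1$ function, smooth off the endpoints of $I_\pm$, which equals $0$ on $I_+$, $1$ on $I_-$ and $y^2/2$ near $0$, and takes values in $]0,1[$ elsewhere. We can arrange that $w''=\pm1$ just outside $I_\pm$ and that $w''$ has only simple zeros off $I_\pm$. Then $B=w''+1_{I_+}-1_{I_-}$ is admissible.

\begin{lem}\label{step}
Let $B$ be admissible and $q\in\mathbb N$. There are an admissible $B'$, arbitrarily close to $B$ in $C^\infty$, and an arbitrarily small $h$, such that for $B'$ we have
\[
N(\lambda_h(1)/2)\ge\frac{m(1)}{2\pi h}+q .
\]
\end{lem}

\begin{proof}
1. \emph{The perturbation.} Inside the given arc, fix a closed subarc $\Sigma$ and leave another subarc untouched. Let $\rho=\rho_{M_-}$, and let $Y$ be a closed strip around $M_-$ which is disjoint from $X\cup\{y=0\}$. Choose $J$ distinct points $p_j\in\Sigma$, where $J$ will be large. Constants $C_J$ may depend on $J$, $q$ and the number $\eta$ below, but not on $h$.

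Add to $w$ a function $\eta a(x)\chi(y)\ge0$ supported near $\Sigma$, and add its Laplacian to $B$. Here $\eta>0$ is small, and we choose $a$ and $\chi$ so that $w$ becomes $Q=\eta x^2+y^2/2$ in coordinates centered at each $p_j$. Put $\beta=\Delta Q$.

Write $Q=\beta(a_2x^2+a_1y^2)/(2a_1+2a_2)$ with $a_1,a_2>0$. The classical formula for the potential of an ellipse gives the function
\[
W=\frac{\beta a_1a_2}4\int_0^\infty\Big(\frac{x^2}{a_1^2+s}+\frac{y^2}{a_2^2+s}-1\Big)_+\frac{ds}{\sqrt{(a_1^2+s)(a_2^2+s)}} .
\]
It vanishes exactly on the elliptic disc $\mathcal D$ with semi-axes $a_1,a_2$, and it solves $\Delta W=\beta1_{\{W>0\}}$. Up to a constant, $Q-W$ is the logarithmic potential of $\beta1_{\mathcal D}$.

Define $r\asymp_J\sqrt h$ by $\beta|r\mathcal D|=\frac34\cdot2\pi h$. Near each $p_j$ replace $Q$ by $Q+\chi_0\,(r^2W(\cdot/r)-Q)$, where $\chi_0$ is a cutoff independent of $h$, equal to $1$ near $p_j$. Call the resulting function $w'$, and put
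\[
\mu_+'=\mu_++\beta\sum_j1_{p_j+r\mathcal D},\qquad\mu_-'=\mu_-+\tfrac32\pi hJ\rho,\qquad B'=\Delta w'+\mu_+'-\mu_-' .
\]
Then $B'$ is smooth with mean zero, and this second step changes $B$ by $\mO_J(h\log h^{-1})$ in $C^\infty$. For small $\eta$ and $h$, $B'$ is admissible and $w'$ solves \eqref{OP} for it.

2. \emph{The trial space.} Apply the construction of Lemma \ref{glue} to $B'$ on the strip $M_-$, with the integer $q$. We get a bundle $L$ with curvature $\mu_+'/h+(c_2+2\pi q)\rho$, where $0\le c_2<2\pi$. By \eqref{RR}, $\dim H^0(L)\ge\int\mu'_+/2\pi h+q$. For $s\in H^0(L)$ put
\[
u=\min(1,\dist(\cdot,M_-)/\sqrt h)\,s,\qquad Z=h^{-1/2}\cA(u).
\]
Since $\cB(u)\le Ch^{-1/2}\sup_Y|s|^2$, we have
\begin{equation}\label{ray}
\frac{\|Pu\|^2}{\|u\|^2}\le C\lambda_h(1)^2\,\frac{\sup_Y|s|^2}Z .
\end{equation}
It remains to make the last quotient small.

Let $G$ be the Green function of the connected domain $M\setminus X$, normalized by $-\Delta G=2\pi\delta$. Put
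\[
\Phi=\frac14\sum_jG(\cdot,p_j)-(q+1)\int G(\cdot,p)\rho(p)\,dp .
\]
Then $|s|^2\e^{2\Phi}$ is subharmonic off $X$ and the new ellipses. On $Y$ we have $\Phi\ge cJ-C(q+1)$, with $c,C$ independent of $J$.

3. \emph{Near the points $p_j$.} In a small fixed disc $|z|\le r_0$ centered at $p_j$, the curvature of $L$ has total flux $\frac34\cdot2\pi$ and is carried by $r\mathcal D$. Hence
\[
|s|\asymp_J|f|\,(|z|+\sqrt h)^{-3/4}
\]
with $f$ holomorphic. The mean value inequality on $|z|\le\sqrt h$, where $w'=\mO_J(h)$, gives
\[
|f(0)|^2\le C_Jh^{-1/4}\cA(u)=C_Jh^{1/4}Z.
\]
Let $S$ be the maximum of $|s|^2$ on all the circles $|z-p_j|=r_0$. On $|z|=h^{1/8}$, Schwarz's lemma gives $|f|^2\le C_Jh^{1/4}(Z+S)$. Also $\e^{2\Phi}\le C_J|z|^{-1/2}$ there. Therefore
\begin{equation}\label{circ}
|s|^2\e^{2\Phi}\le C_J(Z+S)\qquad\text{on }|z-p_j|=h^{1/8}.
\end{equation}

4. \emph{The maximum principle.} For $0<d<\sqrt h$, consider the domain $\{\dist(\cdot,X)>d\}$ with the discs $|z-p_j|\le h^{1/8}$ removed. The harmonic measure of the small circles is at most $C_J(\log h^{-1})^{-1}\sum_jG(\cdot,p_j)$. On $\{\dist(\cdot,X)=d\}$ we have $\e^{2\Phi}\le2$ for small $h$, and $w'\le Ch$.

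Bound the contribution of $\{\dist(\cdot,X)=d\}$ by the Poisson kernel of $\{\dist(\cdot,X)>d\}$, use \eqref{circ}, and average over $d$. We obtain
\[
|s(z)|^2\e^{2\Phi(z)}\le C(z)Z+\frac{C_J}{\log h^{-1}}(Z+S)
\]
for $z$ in $Y$ or on the circles $|z-p_j|=r_0$. Here $C(z)\le C_J$ on the circles, and $C(z)\le C$ on $Y$, independently of $J$.

Taking $z$ on the circles gives $S\le C_JZ$ for small $h$. Taking $z\in Y$ then gives
\[
\sup_Y|s|^2\le C\e^{-2cJ+2C(q+1)}Z .
\]
Choose $J$ large, then $\eta$ small, then $h$ small. The lemma follows from \eqref{ray} and the min-max principle.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T3}]
Apply Lemma \ref{step} successively with $q=1,2,\dots$, obtaining functions $B_q$ and numbers $h_q\to0$. For fixed $h$, the singular values and $m(1)$ depend continuously on $B$. Condition \eqref{T} is open in $C^1$. So, if the successive perturbations are small enough, $B_q$ converges in $C^\infty$ to a function $B=\Delta\varphi$ satisfying \eqref{T}, for which $m(1)>0$ and
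\[
N(\lambda_{h}(1))\ge\frac{m(1)}{2\pi h}+q-1\qquad\text{at }h=h_q,\ \text{for every }q.
\]
Since $m(1)>0$, we have $\tau_*>1$.
\end{proof}

\begin{thebibliography}{99}
\bibitem{Be} R.~J. Berman, \emph{Tunneling, the Quillen metric and analytic torsion for high powers of a holomorphic line bundle}, arXiv:1106.2965.
\bibitem{BBW} R.~J. Berman, S. Boucksom and D. Witt Nystr\"om, \emph{Fekete points and convergence towards equilibrium measures on complex manifolds}, Acta Math. \textbf{207} (2011).
\bibitem{Bn} B. Berndtsson, \emph{$\overline\partial_b$ and Carleson type inequalities}, J. Funct. Anal. \textbf{103} (1992).
\bibitem{Bl} I. Blank, \emph{Sharp results for the regularity and stability of the free boundary in the obstacle problem}, Indiana Univ. Math. J. \textbf{50} (2001).
\bibitem{Ca1} L.~A. Caffarelli, \emph{The regularity of free boundaries in higher dimensions}, Acta Math. \textbf{139} (1977).
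\bibitem{Ca2} L.~A. Caffarelli, \emph{The obstacle problem revisited}, J. Fourier Anal. Appl. \textbf{4} (1998).
\bibitem{DSZ} N. Dencker, J. Sj\"ostrand and M. Zworski, \emph{Pseudospectra of semiclassical (pseudo-)differential operators}, Comm. Pure Appl. Math. \textbf{57} (2004).
\bibitem{FRS} A. Figalli, X. Ros-Oton and J. Serra, \emph{Generic regularity of free boundaries for the obstacle problem}, Publ. Math. IH\'ES \textbf{132} (2020).
\bibitem{FGS} M. Focardi, M.~S. Gelli and E. Spadaro, \emph{Monotonicity formulas for obstacle problems with Lipschitz coefficients}, Calc. Var. Partial Differential Equations \textbf{54} (2015).
\bibitem{HSV} M. Hitrik, J. Sj\"ostrand and M. Vogel, \emph{Weyl laws for exponentially small singular values of the $\overline\partial$ operator}, arXiv:2505.07292.
\bibitem{LO} N. Lev and J. Ortega-Cerd\`a, \emph{Equidistribution estimates for Fekete points on complex manifolds}, J. Eur. Math. Soc. \textbf{18} (2016).
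\bibitem{Mo} R. Monneau, \emph{On the number of singularities for the obstacle problem in two dimensions}, J. Geom. Anal. \textbf{13} (2003).
\bibitem{SV} J. Sj\"ostrand and M. Vogel, \emph{Tunneling for the $\overline\partial$-operator}, arXiv:2303.06096.
\end{thebibliography}
\end{document}
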